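# Propagation of multiplicity bounds for coisotropic actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the antiholomorphic bundle map from the propagation theorems of Kobayashi and Miglioli–Neeb for a class of Lie groups that contains all connected solvable groups and all connected reductive groups whose semisimple part has finite center. For a coisotropic action of such a group on a Kähler manifold, the multiplicities in any invariant Hilbert space of holomorphic sections are at most those of the generic isotropy representation. Under mild global assumptions coisotropy is also necessary. The bound passes to Hilbert bundles over Banach manifolds that are exhausted by such actions.

## 1. Introduction

The *multiplicity* $\operatorname{mult}(\pi)$ of a unitary representation $\pi$ of a group $G$ is the supremum of all $n$ such that $\pi$ contains $n$ orthogonal copies of one nonzero representation. Thus $\pi$ is multiplicity-free exactly when $\operatorname{mult}(\pi)\le1$. For a type I group, $\operatorname{mult}(\pi)$ is the essential supremum of the multiplicity function.

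A propagation theorem estimates this number, for a Hilbert space of holomorphic sections of an equivariant bundle $\mathbb V\to M$, in terms of the isotropy representations on the fibers. The First Propagation Theorem of Miglioli and Neeb [MN, Thm. 3.2], which extends [FT] and [Ko1] to Banach manifolds, treats multiplicity one. It requires an antiholomorphic map of $M$ preserving orbits, a lift of this map to $\mathbb V$, and a compatibility between the lift and the isotropy representations.

Our main result, Theorem 5.1, needs none of these three and treats every multiplicity. Let $G$ be locally the product of a semisimple group with finite center and a connected amenable Lie group. Suppose that $G$ acts on a Kähler manifold with coisotropic generic orbits and an equivariant moment map that is injective on $\mathfrak g$. Then, for every equivariant Hermitian holomorphic vector bundle $\mathbb V$ and every unitary representation $\pi$ realized in its sections,
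$$\operatorname{mult}(\pi)\le\operatorname{mult}(\mathbb V_x|_{\mathfrak g_x})\qquad\text{for generic }x .$$
Theorem 5.2 gives a converse, so that coisotropy is the exact condition on the base. Theorem 5.3 carries the bound over to Banach manifolds. Section 6 shows that the bound is attained, and that the lift cannot simply be deleted from the theorem of [MN].

The link between coisotropy and multiplicity one goes back to Guillemin and Sternberg [GS]. For compact groups and line bundles it was established by Huckleberry and Wurzbacher [HW]. Kitagawa [Ki1] obtained sharp bounds for vector bundles in the algebraic setting and for certain restrictions of holomorphic discrete series. For noncompact reductive groups he related coisotropy to bounds that hold up to a constant and so do not give multiplicity one [Ki2]. Arashi [Ar1, Ar2] proved that coisotropy and multiplicity-freeness are equivalent for certain two-step nilpotent groups acting on Siegel domains.

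Our proof is an induction over abelian and Heisenberg ideals, as in the orbit method; compare Rybnikov's work on commutative spaces [Ry]. Its main point is an infinitesimal form of coisotropy that survives each step, even for non-generic representations. The induction ends with the Borel eigenvector argument of [VK] (see also [Ak, §4]), made available by Casselman's subrepresentation theorem.

The results do not contain [MN, Thm. 3.2], which allows arbitrary groups and uses the isotropy group rather than its Lie algebra. One would like Theorem 5.1 for every connected Lie group. We have neither proved nor disproved this; Remark 4.2 locates the difficulty.

Section 2 collects facts on analytic vectors and on our class of groups. Section 3 contains the linear algebra and Section 4 the induction. The propagation theorems are proved in Section 5 and illustrated in Section 6.

## 2. Preliminaries

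### 2.1. Bundles and multiplicities

Groups act on bundles by holomorphic automorphisms that are isometric on fibers, and actions of Lie groups are smooth. As in [MN], a representation is *realized in* $\Gamma(\mathbb V)$ if it is the natural action on an invariant Hilbert space of holomorphic sections with continuous, locally bounded point evaluations, and this action is unitary.

By the type decomposition, $\operatorname{mult}(\pi)\le k$ if and only if $\pi(G)'$ is a direct sum of algebras $M_n(\mathcal A_n)$ with $n\le k$ and $\mathcal A_n$ commutative. By the Amitsur–Levitzki theorem, this holds if and only if $\pi(G)'$ satisfies the standard identity of degree $2k$, as in [Ki2].

For a finite dimensional semisimple module $F$ of a Lie algebra $\mathfrak k$, we write $\operatorname{mult}(F|_{\mathfrak k})$ for the largest multiplicity of a simple constituent. It does not increase if we pass to a quotient of $F$, twist by a character or an automorphism, or enlarge $\mathfrak k$.

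### 2.2. Analytic vectors

Let $G$ be a connected Lie group and $(\pi,\mathcal H)$ a continuous unitary representation on a separable space. A vector $f$ is *analytic* if, in linear coordinates on $\mathfrak g$,
$$\pi(\exp X)f=\sum_\alpha X^\alpha f_\alpha\ \text{ for small }X,\qquad \sum_\alpha\rho^{2|\alpha|}\|f_\alpha\|^2<\infty\ \text{ for some }\rho>0. \tag{2.1}$$
These vectors form a $\mathfrak g_{\mathbb C}$-module $\mathcal H^\omega$. A subspace $F\subseteq\mathcal H^\omega$ is cyclic if and only if $U(\mathfrak g_{\mathbb C})F$ is dense. We write $G_{\mathbb C}$ for the simply connected group with Lie algebra $\mathfrak g_{\mathbb C}$, and identify $G$ near $1$ with its real form.

**Lemma 2.1.** *Let $F\subseteq\mathcal H^\omega$ be finite dimensional, cyclic, and invariant under a subalgebra $\mathfrak l\subseteq\mathfrak g_{\mathbb C}$.*

(a) *If $\pi=\int^\oplus\pi_t\,dt$, then for almost every $t$ a quotient of the $\mathfrak l$-module $F$ is a cyclic subspace of $\mathcal H_t^\omega$.*

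(b) *For small $X\in\mathfrak g$, the map $e^{i\,d\pi(X)}$ is a bijection of $F$ onto a cyclic subspace $F_X\subseteq\mathcal H^\omega$, and it intertwines $Z\in\mathfrak l$ with $e^{i\operatorname{ad}X}Z$. If $\mathfrak l$ is the full stabilizer of $F$, then $e^{i\operatorname{ad}X}\mathfrak l$ is that of $F_X$.*

*Proof.* (a) Let $f$ run through a basis of $F$. For almost every $t$, (2.1) holds for the components $f_t,f_{\alpha,t}$ and all small rational $X$, hence for all small $X$. So $f_t$ is analytic and $d\pi_t(Z)f_t=(d\pi(Z)f)_t$. A countable total family in $\mathcal H$ is total in almost every $\mathcal H_t$, which gives cyclicity.

(b) The orbit maps of $F$ extend holomorphically to a neighborhood of $1$ in $G_{\mathbb C}$. The identities $\pi(g')\pi(g)f=\pi(g'g)f$, for small real $g'$, and $d\pi(\operatorname{Ad}(g)Z)\pi(g)f=\pi(g)d\pi(Z)f$ persist for complex $g$. By the identity theorem, a vector orthogonal to $\pi(G)F_X$ is orthogonal to $\pi(G)F$. Bijectivity follows from continuity. The last assertion follows from upper semicontinuity of the dimension of the stabilizer. ∎

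For a closed subgroup $R$, we realize $\operatorname{Ind}_R^G\sigma$ by left translations on functions $f\colon G\to\mathcal H_\sigma$ with $f(gr)=\Delta(r)\sigma(r)^{-1}f(g)$, where $\Delta$ is the usual positive character.

**Lemma 2.2.** *Every analytic vector $f$ of $\operatorname{Ind}_R^G\sigma$ is an analytic function on $G$, and $f(1)\in\mathcal H_\sigma^\omega$.*

*Proof.* The induced space embeds continuously in $L^2_{\rm loc}(G,\mathcal H_\sigma)$. By (2.1) and Fubini's theorem, for almost every $g$ we have $f(\exp(-X)g)=\sum X^\alpha f_\alpha(g)$ for almost all $X$ in a ball independent of $g$. So $f$ has an analytic representative. Finally, $\sigma(r)f(1)=\Delta(r)f(r^{-1})$ is analytic in $r$. ∎

### 2.3. A class of Lie groups

We consider connected Lie groups $G$ with the following property.

**(A)** $\mathfrak g=\mathfrak s\oplus\mathfrak g'$ is a direct sum of ideals, where $\mathfrak s$ is semisimple, its integral subgroup has finite center, and $\mathfrak g'$ has a compact Levi factor.

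Property (A) passes to quotients and to integral subgroups whose Lie algebra contains $\mathfrak s$.

**Lemma 2.3.** *Suppose that $G$ satisfies (A), that $\mathfrak g$ is not reductive, and that its center $\mathfrak z$ has dimension at most one. Then there is a nilpotent ideal $\mathfrak a\supsetneq\mathfrak z$ of one of the following kinds.*

(i) *$\mathfrak a$ is abelian. For injective $\chi\in\mathfrak z^*$, the orbits in $E=\{\xi\in\mathfrak a^*:\xi|_{\mathfrak z}=\chi\}$ are locally closed. There is a dense open invariant set $E'\subseteq E$ such that the stabilizer algebra of each point of $E'$ is different from $\mathfrak g$ and fixes a point of every orbit in $E$.*

(ii) *$\mathfrak a$ is a Heisenberg algebra with center $\mathfrak z$, and $G$ acts on $\mathfrak a/\mathfrak z$ through a compact group.*

*Proof.* Since $\mathfrak g$ is not reductive, its largest nilpotent ideal $\mathfrak n$ is bigger than $\mathfrak z$. Let $\mathfrak a\subseteq\mathfrak n$ be minimal among the ideals properly containing $\mathfrak z$. Then $W=\mathfrak a/\mathfrak z$ is irreducible, and $\mathfrak n$ and $\mathfrak s$ act trivially on it.

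The image $H$ of $G$ in $\mathrm{GL}(W)$ is therefore the product of a compact semisimple group and a connected group of real or complex scalars. Connected Lie subgroups of $\mathbb C^\times$ are closed, so $H$ is a closed group of similarities for some inner product.

The bracket induces an invariant alternating form on $W$. If this form is nonzero, it is nondegenerate. Then $H$ preserves volume and is compact, which gives (ii).

Otherwise $\mathfrak a$ is abelian, and $G$ acts affinely on $E$. The action is nontrivial because $E$ spans $\mathfrak a^*$ and $\mathfrak a$ is not central. The infinitesimal translations in the image of $\mathfrak g$ form a submodule of $W^*$. If this submodule is $W^*$, the action is transitive and (i) is clear.

If it is zero, the affine action factors through $\mathfrak h=\operatorname{Lie}H\ne0$. It has a fixed point, since $H^1(\mathfrak h,W^*)=0$ for a nontrivial irreducible module of a reductive algebra. Taking this point as origin, $H$ acts properly on $E\setminus\{0\}$. Now (i) follows from the principal orbit theorem. (If $\dim W=1$, the action on $E\setminus\{0\}$ is free.) ∎

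## 3. Coisotropic subalgebras

For $\nu\in\mathfrak g^*$ put $B_\nu(X,Y)=\nu([X,Y])$, and let $\mathfrak g_\nu$ be the kernel of this form. Forms are extended complex bilinearly, and a bar denotes conjugation in $\mathfrak g_{\mathbb C}$. We write $\mathfrak v^\circ\subseteq\mathfrak g^*$ for the annihilator of a subspace $\mathfrak v$.

### 3.1. Definition and first properties

The following observation goes back to [DV].

**Lemma 3.1.** *For alternating forms $B,B'$ on a finite dimensional space and small $t\ne0$,*
$$\operatorname{rk}(B+tB')\ge\operatorname{rk}B+\operatorname{rk}(B'|_{\ker B}).$$

*Proof.* The Schur complement of $B+tB'$ on $\ker B$ is $tB'|_{\ker B}+O(t^2)$. ∎

**Definition 3.2.** Let $\mathfrak l\subseteq\mathfrak g_{\mathbb C}$ be a complex subalgebra, $\mathfrak k=\mathfrak l\cap\mathfrak g$ and $d=\dim\mathfrak l/\mathfrak k_{\mathbb C}$. We call $\mathfrak l$ *coisotropic*, with respect to $\lambda\in\mathfrak g^*$, if:

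- **(C1)** $\lambda([\mathfrak l,\mathfrak l])=0$, and $h(Z):=i\lambda([Z,\bar Z])>0$ for $Z\in\mathfrak l\setminus\mathfrak k_{\mathbb C}$;
- **(C2)** $[\mathfrak k,\mathfrak g]\subseteq\mathfrak l+\bar{\mathfrak l}$ and $\lambda([\mathfrak k,\mathfrak g])=0$;
- **(C3)** $\operatorname{rk}B_\nu\le2d$ for every $\nu\in[\mathfrak k,\mathfrak g]^\circ$.

In this situation we put $\mathfrak m=(\mathfrak g_\lambda)_{\mathbb C}$ and $\Lambda=\lambda+(\mathfrak l+\bar{\mathfrak l})^\circ$. We let $L\subseteq G_{\mathbb C}$ be the integral subgroup of $\mathfrak l$.

**Lemma 3.3.** *Let $\mathfrak l$ be coisotropic with respect to $\lambda$.*

(a) *We have $\operatorname{rk}B_\lambda=2d$, and the image of $\mathfrak l$ in $\mathfrak g_{\mathbb C}/\mathfrak m$ is Lagrangian. Moreover,*
$$\mathfrak g_{\mathbb C}=\mathfrak l+\bar{\mathfrak l}+\mathfrak m,\qquad(\mathfrak l+\bar{\mathfrak l})\cap\mathfrak m=\mathfrak k_{\mathbb C},\qquad[\mathfrak m,\mathfrak m]\subseteq\mathfrak k_{\mathbb C}.$$

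(b) *$\mathfrak l$ is coisotropic with respect to all points of $\Lambda$ near $\lambda$, and $\mathfrak g.\lambda+(\mathfrak l+\bar{\mathfrak l})^\circ=\mathfrak k^\circ$.*

(c) *For small $X\in\mathfrak g_\lambda$, the algebra $e^{i\operatorname{ad}X}\mathfrak l$ is coisotropic and meets $\mathfrak g$ in $\mathfrak k$. Every element of $G_{\mathbb C}$ near $1$ lies in $G\exp(iX)L$ for such an $X$.*

*Proof.* By (C1) and (C2), $B_\lambda$ induces a nondegenerate form on the $2d$-dimensional space $(\mathfrak l+\bar{\mathfrak l})/\mathfrak k_{\mathbb C}$. Together with (C3), this gives all of (a) except the last inclusion. For $\eta\in(\mathfrak l+\bar{\mathfrak l})^\circ$, apply (C3) and Lemma 3.1 to $\lambda+t\eta$. We get $\eta([\mathfrak m,\mathfrak m])=0$, so $[\mathfrak m,\mathfrak m]\subseteq(\mathfrak l+\bar{\mathfrak l})\cap\mathfrak m$.

In (b), the first assertion holds because positivity is an open condition. The second is dual to $(\mathfrak l+\bar{\mathfrak l})\cap\mathfrak m=\mathfrak k_{\mathbb C}$.

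For (c), note that $e^{i\operatorname{ad}X}$ preserves $\lambda$ and $\mathfrak k_{\mathbb C}$. For small $X$, the form $h$ remains positive on $e^{i\operatorname{ad}X}\mathfrak l/\mathfrak k_{\mathbb C}$. This gives (C1) with the same $\mathfrak k$ and $d$, and (C3) is unchanged. The decomposition of $\mathfrak g_{\mathbb C}$ in (a) also persists, and with $[\mathfrak k,\mathfrak m]\subseteq\mathfrak k_{\mathbb C}$ it yields (C2). The last assertion follows from $\mathfrak g_{\mathbb C}=\mathfrak g+i\mathfrak g_\lambda+\mathfrak l$. ∎

### 3.2. Enlarging and reducing

The next lemma is what allows us to treat degenerate representations.

**Lemma 3.4.** *Let $\mathfrak l$ be coisotropic, let $\mathfrak l'\supseteq\mathfrak l$ be a complex subalgebra, and put $\mathfrak k'=\mathfrak l'\cap\mathfrak g$. Then $\mathfrak l'$ satisfies (C3). If $\dim(\operatorname{Ad}(g)\mathfrak l'\cap\mathfrak g)$ is constant for $g\in G_{\mathbb C}$ near $1$, then also $[\mathfrak k',\mathfrak g]\subseteq\mathfrak l'+\bar{\mathfrak l}'$.*

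*Proof.* Let $\nu\in[\mathfrak k',\mathfrak g]^\circ$, so that $\mathfrak k'\subseteq\mathfrak g_\nu$. Put $\mathfrak v=\mathfrak l\cap\mathfrak k'_{\mathbb C}$. By (C1), $B_\lambda$ has rank $2\dim\mathfrak v/\mathfrak k_{\mathbb C}$ on $\mathfrak v+\bar{\mathfrak v}\subseteq\ker B_\nu$. Lemma 3.1 and (C3) for $\nu+t\lambda$ give
$$\operatorname{rk}B_\nu\le2d-2\dim\mathfrak v/\mathfrak k_{\mathbb C}=2\dim\mathfrak l/\mathfrak v\le2\dim\mathfrak l'/\mathfrak k'_{\mathbb C}.$$

Now let $Y\in\mathfrak k'$ and $X\in\mathfrak g$. By constancy of the dimension there is a smooth curve $Y(t)\in e^{it\operatorname{ad}X}\mathfrak l'\cap\mathfrak g$ with $Y(0)=Y$. Differentiating gives $Y'(0)-i[X,Y]\in\mathfrak l'$. Subtracting the conjugate relation gives $[X,Y]\in\mathfrak l'+\bar{\mathfrak l}'$. ∎

We call $\mathfrak k$ *compactly embedded* if $\operatorname{ad}\mathfrak k$ is skew-symmetric for some inner product on $\mathfrak g$.

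**Lemma 3.5.** *Let $\mathfrak l$ be coisotropic with respect to $\lambda$, with $\mathfrak k$ compactly embedded. Let $\mathfrak a$ be an ideal and $\mathfrak g_1=\{X\in\mathfrak g:\lambda([X,\mathfrak a])=0\}$. Assume one of the following:*

(i) *$\mathfrak a$ is abelian and $\mathfrak u=\mathfrak a_{\mathbb C}$;*

(ii) *$\mathfrak a$ is a Heisenberg algebra whose center lies in $\mathfrak k$ and not in $\ker\lambda$, and $\mathfrak u$ is a $\mathfrak g_1$-invariant Lagrangian subspace of $(\mathfrak a\cap\ker\lambda)_{\mathbb C}$ on which $h$ is negative definite.*

*Then $\mathfrak q=\mathfrak g_{1,\mathbb C}+\mathfrak u$ is a subalgebra with $\mathfrak l+\mathfrak q=\mathfrak g_{\mathbb C}$. The subalgebra $\mathfrak l_1=(\mathfrak l+\mathfrak u)\cap\mathfrak g_{1,\mathbb C}$ is coisotropic for $\mathfrak g_1$, and $\mathfrak l_1\cap\mathfrak g_1=\mathfrak k_1:=\mathfrak k+(\mathfrak a\cap\mathfrak g_1)$.*

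*Proof.* In both cases $\mathfrak u$ is an abelian ideal of $\mathfrak q$, and $\mathfrak q\supseteq\mathfrak m$ is the $B_\lambda$-orthogonal of $\mathfrak u$. Since $h\le0$ on $\mathfrak u$, the images of $\mathfrak l$ and $\mathfrak u$ in $\mathfrak g_{\mathbb C}/\mathfrak m$ intersect trivially. Taking orthogonals gives $\mathfrak l+\mathfrak q=\mathfrak g_{\mathbb C}$. Let $e=\operatorname{codim}\mathfrak q$.

Write an element of $\mathfrak l_1$ as $Z_1=Z+u$ with $Z\in\mathfrak l\cap\mathfrak q$ and $u\in\mathfrak u$. As $\mathfrak g_1$ is orthogonal to $\mathfrak a$, the algebra $\mathfrak l_1$ is isotropic and
$$h(Z_1)=h(Z)-h(u)\ge h(Z).$$
Thus $h(Z_1)=0$ only for $Z_1\in\mathfrak k_{1,\mathbb C}$. This proves (C1), identifies $\mathfrak l_1\cap\mathfrak g_1$, and shows that
$$d_1:=\dim\mathfrak l_1/\mathfrak k_{1,\mathbb C}=\dim(\mathfrak l\cap\mathfrak q)/\mathfrak k_{\mathbb C}=d-e .$$

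Whenever the $B_\nu$-orthogonal of $\mathfrak u$ equals $\mathfrak q$, linear symplectic reduction gives
$$\operatorname{rk}B_\nu=2e+\operatorname{rk}(B_\nu|_{\mathfrak g_1}).\tag{3.1}$$
So $B_\lambda|_{\mathfrak g_1}$ has rank $2d_1$. Its complex kernel is $(\mathfrak u+\mathfrak m)\cap\mathfrak g_{1,\mathbb C}\subseteq\mathfrak k_{1,\mathbb C}+\mathfrak m$. Hence $\mathfrak g_{1,\mathbb C}=\mathfrak l_1+\bar{\mathfrak l}_1+\mathfrak m$. Since $[\mathfrak k_1,\mathfrak m]\subseteq\mathfrak k_{1,\mathbb C}$ and $\lambda([\mathfrak k_1,\mathfrak g_1])=0$, we obtain (C2).

Choose a $\mathfrak k$-equivariant projection $p\colon\mathfrak g\to\mathfrak g_1$, in case (ii) the one with kernel $\mathfrak a\cap\ker\lambda$. Let $\nu_1\in\mathfrak g_1^*$ vanish on $[\mathfrak k_1,\mathfrak g_1]$, and put $\nu=\lambda+(\nu_1-\lambda|_{\mathfrak g_1})\circ p$. Then $\nu$ vanishes on $[\mathfrak k,\mathfrak g]$ and on $[\mathfrak u,\mathfrak q]$.

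If $\nu_1$ is close to $\lambda|_{\mathfrak g_1}$, semicontinuity shows that the $B_\nu$-orthogonal of $\mathfrak u$ is exactly $\mathfrak q$. Then (3.1) gives $\operatorname{rk}B_{\nu_1}\le2d_1$. A rank bound on an open subset of a vector space holds on the whole space, so (C3) follows. ∎

### 3.3. Reductive Lie algebras

For algebraic subgroups, the relation between coisotropy and open Borel orbits is known from [Kn]. We need a version without algebraicity, and use a raising argument in the style of [RS].

**Lemma 3.6.** *Let $\mathfrak g$ be reductive and $\mathfrak l$ coisotropic, with $\mathfrak k$ compactly embedded. Then there is a Borel subalgebra $\mathfrak b$ such that $\mathfrak l+\mathfrak b=\mathfrak g_{\mathbb C}$ and $\mathfrak b\cap\mathfrak k_{\mathbb C}$ is a Borel subalgebra of $\mathfrak k_{\mathbb C}$.*

*Proof.* Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form. The centralizer $\mathfrak c$ of $\mathfrak k$ is reductive in $\mathfrak g$ and contains $\Lambda$. Taking $\mathfrak k$-invariants in Lemma 3.3(b), we see that the $\exp(\mathfrak c)$-conjugates of any neighborhood of $\lambda$ in $\Lambda$ fill a neighborhood of $\lambda$ in $\lambda+(\mathfrak c\cap\mathfrak k^\circ)$. This affine space is stable under translation by $[\mathfrak c,\mathfrak c]$, so semisimple elements are dense in it. We may therefore assume that $\lambda$ is semisimple.

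Now $\mathfrak m$ is a Levi subalgebra with $[\mathfrak m,\mathfrak m]\subseteq\mathfrak k_{\mathbb C}\subseteq\mathfrak m$. Fix a Cartan subalgebra $\mathfrak t\subseteq\mathfrak m$. Every Borel subalgebra $\mathfrak b\supseteq\mathfrak t$ has three properties: it meets $\mathfrak k_{\mathbb C}$ in a Borel subalgebra, it satisfies $\mathfrak m\subseteq\mathfrak l+\mathfrak b$, and its image $[\mathfrak b]$ in $\mathfrak g_{\mathbb C}/\mathfrak m$ is Lagrangian. Choose such a $\mathfrak b$ with $\dim(\mathfrak l+\mathfrak b)$ maximal, and let $B$ be its group.

Suppose that some minimal parabolic subalgebra $\mathfrak p_\alpha=\mathfrak b+\mathfrak b'$, where $\mathfrak b'=s_\alpha\mathfrak b$ and $\alpha$ is a simple root, is not contained in $\mathfrak l+\mathfrak b$. Taking orthogonals gives
$$[\mathfrak l]\cap[\mathfrak b]\cap[\mathfrak b']\ne[\mathfrak l]\cap[\mathfrak b].$$
Since $[\mathfrak b]\cap[\mathfrak b']$ is a hyperplane in $[\mathfrak b]$, it follows that $[\mathfrak b]\subseteq[\mathfrak l]+[\mathfrak b']$. Thus $\mathfrak l+\mathfrak b'=\mathfrak l+\mathfrak p_\alpha$ is larger than $\mathfrak l+\mathfrak b$, a contradiction.

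So $\mathfrak l+\mathfrak p_\alpha=\mathfrak l+\mathfrak b$ for every simple root $\alpha$. The immersed submanifold $LB$ is then open in each $LP_\alpha$, so the left invariant vector fields from all $\mathfrak p_\alpha$ are tangent to it. Together with $\mathfrak b$ they generate $\mathfrak g_{\mathbb C}$. Hence $\mathfrak l+\mathfrak b=\mathfrak g_{\mathbb C}$. ∎

## 4. A multiplicity bound for analytic vectors

Besides standard facts on direct integrals and Mackey's imprimitivity theorem [Fo], we use the Casselman–Wallach theorem [Wa, 3.8.3 and 11.6.7] in the following form. For a connected semisimple Lie group with finite center, the smooth vectors of an irreducible unitary representation embed continuously into a smooth principal series representation. Evaluating at $1$ and applying Lie's theorem, we obtain a nonzero continuous functional on the smooth vectors that is an eigenvector for a Borel subalgebra.

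**Theorem 4.1.** *Let $G$ satisfy (A), and let $\mathfrak l\subseteq\mathfrak g_{\mathbb C}$ be coisotropic. If a continuous unitary representation $(\pi,\mathcal H)$ of $G$ has a finite dimensional, cyclic, $\mathfrak l$-invariant subspace $F\subseteq\mathcal H^\omega$, then*
$$\operatorname{mult}(\pi)\le\operatorname{mult}(F|_{\mathfrak k}).$$

*Proof.* We use induction on $\dim G$. Suppose that $\operatorname{mult}(F|_{\mathfrak k})\le k<\operatorname{mult}(\pi)$.

**First step: normalization.** Project $F$ to a subrepresentation of the form $\tau^{\oplus(k+1)}$, and disintegrate $\tau$ into irreducibles. By Lemma 2.1(a) we may assume that $\pi=\tau^{\oplus(k+1)}$ with $\tau$ irreducible.

Let $\mathfrak l'\supseteq\mathfrak l$ be the full stabilizer of $F$ in $\mathfrak g_{\mathbb C}$. The function $g\mapsto\dim(\operatorname{Ad}(g)\mathfrak l'\cap\mathfrak g)$ is upper semicontinuous, and invariant under $G$ on the left and $L$ on the right. By Lemma 3.3(c), it is constant near $\exp(iX)$ for some arbitrarily small $X\in\mathfrak g_\lambda$. Replace $F$ by $F_X$, and $\mathfrak l,\mathfrak l'$ by their conjugates. By Lemmas 2.1(b) and 3.3(c), all assumptions are preserved. Lemma 3.4 now gives (C3) and the inclusion in (C2) for $\mathfrak l'$.

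Let $P$ be the orthogonal projection onto $F$, and put
$$\lambda'(X)=\frac{i}{\dim F}\operatorname{tr}\big(P\,d\pi(X)P\big).$$
This real functional vanishes on $[\mathfrak l',\mathfrak l']$. It also vanishes on $[\mathfrak l'\cap\mathfrak g,\mathfrak g]$, since $\mathfrak l'\cap\mathfrak g$ commutes with $P$. For $Z\in\mathfrak l'$, the relation $d\pi(Z)^*=-d\pi(\bar Z)$ gives
$$i\lambda'([Z,\bar Z])=\frac1{\dim F}\,\|(1-P)\,d\pi(\bar Z)P\|_{\rm HS}^2,$$
which vanishes only if $\bar Z\in\mathfrak l'$. So $\mathfrak l'$ is coisotropic with respect to $\lambda'$. From now on we write $\mathfrak l,\lambda$ for $\mathfrak l',\lambda'$.

The ideal $\ker d\pi$ lies in $\mathfrak k\cap\ker\lambda$, so (C1)–(C3) descend to the quotient. We may thus assume that $d\pi$ is injective.

For large $j$, the Hilbert–Schmidt norm of $d\pi(X)$ on the finite dimensional space $U_j(\mathfrak g_{\mathbb C})F$ is then a $\mathfrak k$-invariant Euclidean norm on $\mathfrak g$. Hence $\mathfrak k$ is compactly embedded. By Schur's Lemma, the center $\mathfrak z$ acts by the scalars $-i\lambda$. So $\mathfrak z\subseteq\mathfrak k$, the functional $\lambda|_{\mathfrak z}$ is injective, and $\dim\mathfrak z\le1$.

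**Second step: the reductive case.** Suppose that $\mathfrak g$ is reductive. There are a Borel subalgebra $\mathfrak b_0$ and a nonzero continuous $\mathfrak b_0$-eigenfunctional $\delta$ on the smooth vectors of $\tau$.

By Lemma 3.6, the Borel subalgebras transversal to $\mathfrak l$ form a nonempty Zariski open subset of the flag variety. This set is connected and is a union of open $L$-orbits, so it is a single orbit. Since $\operatorname{Ad}(G)$ is Zariski dense, we may translate $\delta$ by an element of $G$ and assume that $\mathfrak b_0$ lies in this orbit. Then $\mathfrak b_0=\operatorname{Ad}(l)\mathfrak b$, with $\mathfrak b$ as in Lemma 3.6 and $l$ in the universal cover of $L$, which acts on $F$.

Let $p_0,\dots,p_k\colon\mathcal H\to\mathcal H_\tau$ be the coordinate projections. The functionals $\delta\circ p_j\circ l\in F^*$ are eigenvectors of $\mathfrak b\cap\mathfrak k_{\mathbb C}$ with one and the same weight. Such vectors span a space of dimension at most $k$. So some nontrivial combination $p=\sum c_jp_j$ satisfies $\delta(pF)=0$.

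Since $U(\mathfrak g_{\mathbb C})=U(\mathfrak b_0)U(\mathfrak l)$, the functional $\delta$ vanishes on $U(\mathfrak g_{\mathbb C})pF$. For $f\in F$, the analytic function $g\mapsto\delta(\tau(g)pf)$ therefore vanishes. As $\tau$ is irreducible and $\delta\ne0$, this forces $pF=0$. But $p$ is a nonzero intertwining operator and $F$ is cyclic, a contradiction.

**Third step: passage to a smaller group.** If $\mathfrak g$ is not reductive, take $\mathfrak a$ from Lemma 2.3. In each case we choose $\mathfrak g_1\ne\mathfrak g$ and $\mathfrak u$ as in Lemma 3.5, and let $G_1$ be the integral subgroup of $\mathfrak g_1$. We construct a nonzero unitary representation $\sigma$ of $G_1$ and a linear map $\varepsilon$ from $\mathcal H^\omega$ to the analytic vectors of $\sigma^{\oplus(k+1)}$, such that:

- **(E1)** $\varepsilon$ intertwines the actions of $\mathfrak g_1$ up to a character, and $\varepsilon\circ d\pi(u)\in\mathbb C\varepsilon$ for $u\in\mathfrak u$;
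- **(E2)** $\varepsilon(U(\mathfrak g_{\mathbb C})F)$ is dense.

*Suppose that $\mathfrak a$ is abelian,* and let $\chi=\lambda|_{\mathfrak z}$. Elements of $\mathfrak a\cap\mathfrak k$ act on $\mathfrak g$ both nilpotently and semisimply, so $\mathfrak a\cap\mathfrak k=\mathfrak z$. By Lemma 3.3(b), the map
$$G\times\Lambda\to E,\qquad(g,\nu)\mapsto(g.\nu)|_{\mathfrak a},$$
is a submersion at $(1,\lambda)$. Moving $\lambda$ slightly in $\Lambda$, we may assume that $\lambda|_{\mathfrak a}\in E'$. The stabilizer of this point is $\mathfrak g_1$.

Write $\tau(\exp Y)=\int e^{-i\xi(Y)}\,dQ(\xi)$ for $Y\in\mathfrak a$. The spectral measure $Q$ is carried by $E$. As $\tau$ is irreducible and the orbits are locally closed, it is carried by one orbit. Choose a point $\xi$ of this orbit that is fixed by $\mathfrak g_1$. By the imprimitivity theorem, $\tau=\operatorname{Ind}_{G_\xi}^G\sigma$, where $\mathfrak a$ acts in $\sigma$ by $-i\xi$. Restrict $\sigma$ to $G_1\subseteq G_\xi$, and put $\varepsilon(f)=f(1)$. Lemma 2.2 gives (E1).

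If $w$ is orthogonal to $\varepsilon(U(\mathfrak g_{\mathbb C})F)$, then for $f\in F$ the analytic function $g\mapsto\langle f(g),w\rangle$ vanishes on the connected group $G$. By cyclicity, it vanishes almost everywhere for every $f\in\mathcal H$. The values at $1$ of the continuous elements of $\mathcal H$ are dense, so $w=0$. This proves (E2).

*Suppose that $\mathfrak a$ is a Heisenberg algebra.* The algebra $\mathfrak g_1$ acts on the symplectic space $\mathfrak a\cap\ker\lambda$ through a compact group, so it preserves a compatible complex structure. One of its two eigenspaces is a subspace $\mathfrak u$ as in Lemma 3.5(ii).

For $0\ne u\in\mathfrak u$ we have $[d\tau(u)^*,d\tau(u)]=-h(u)>0$, so $\mathfrak u$ acts by creation operators. By the Stone–von Neumann theorem, the orthogonal complement of $d\tau(\mathfrak u)\mathcal H_\tau^\infty$ is nonzero. It carries a representation $\sigma$ of $G_1$. The orthogonal projection $\varepsilon$ onto $\sigma^{\oplus(k+1)}$ satisfies (E1) and (E2).

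**Fourth step: conclusion.** By (E1), the space $F_1=\varepsilon(F)$ is $\mathfrak l_1$-invariant. As a $\mathfrak k$-module it is a quotient of $F$ twisted by a character, so $\operatorname{mult}(F_1|_{\mathfrak k_1})\le k$. Since $\mathfrak l+\mathfrak q=\mathfrak g_{\mathbb C}$,
$$\varepsilon(U(\mathfrak g_{\mathbb C})F)=\varepsilon(U(\mathfrak q)F)=U(\mathfrak g_{1,\mathbb C})F_1 .$$
By (E2), $F_1$ is cyclic. The algebra $\mathfrak g_1$ contains $\mathfrak s$, so $G_1$ satisfies (A), and $\mathfrak l_1$ is coisotropic by Lemma 3.5. The induction hypothesis gives $\operatorname{mult}(\sigma^{\oplus(k+1)})\le k$, which is absurd. ∎

**Remark 4.2.** Property (A) enters only through Lemma 2.3 and the Casselman–Wallach theorem. Lemma 2.3 fails for the Poincaré group, because the stabilizer of a timelike vector fixes no nonzero point of the light cone.

## 5. Propagation theorems for coisotropic actions

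### 5.1. Propagation from fibers to sections

An orbit in a Kähler manifold $(M,\omega)$ is *coisotropic* if its tangent spaces contain their $\omega$-orthogonals. We call an equivariant moment map $\mu\colon M\to\mathfrak g^*$ *faithful* if $X\mapsto\mu^X=\langle\mu,X\rangle$ is injective on $\mathfrak g$. This is automatic if the action on $M$ has discrete kernel. It also holds for the moment map of a line bundle with curvature $\omega$ on which $G$ acts with discrete kernel.

**Theorem 5.1 (Propagation Theorem).** *Let $G$ satisfy (A) and act by holomorphic isometries, with a faithful moment map, on a connected finite dimensional Kähler manifold $M$. Let $\mathbb V\to M$ be any equivariant Hermitian holomorphic vector bundle of finite rank. Assume that for all $x$ in some nonempty open set $D\subseteq M$:*

- **(B)** *the orbit $G.x$ is coisotropic;*
- **(F)** *$\operatorname{mult}(\mathbb V_x|_{\mathfrak g_x})\le k$.*

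*Then every unitary representation $(\pi,\mathcal H)$ of $G$ realized in $\Gamma(\mathbb V)$ satisfies $\operatorname{mult}(\pi)\le k$. In particular, it is multiplicity-free if $\mathbb V$ is a line bundle.*

*Proof.* **First step: (C1) and (C2).** Choose $x\in D$ whose orbit has maximal dimension among the points of $D$. Let $I$ be the complex structure and $N$ the orthogonal complement of $\mathfrak g.x$ in $T_xM$. By (B), $\mathfrak g.x=T\oplus IN$, where $T$ is its largest complex subspace. In particular $\mathfrak g.x+I\mathfrak g.x=T_xM$. So a holomorphic section or vector field that vanishes on $G.x$ is zero.

Let $\mathfrak l$ consist of those $Z\in\mathfrak g_{\mathbb C}$ whose vector field is of type $(1,0)$ at $x$. This is a subalgebra with $\mathfrak k=\mathfrak g_x$. The space $\mathfrak l+\bar{\mathfrak l}$ is the preimage of $T_{\mathbb C}$, and $2d=\dim_{\mathbb R}T$.

Up to sign, $B_{\mu(y)}$ is the pull-back of $\omega_y$ to $\mathfrak g$. So (C1) holds for one of $\lambda=\pm\mu(x)$, and $\lambda([\mathfrak k,\mathfrak g])=0$. Moreover $\mathfrak g_\lambda/\mathfrak k\cong IN$, and $\operatorname{rk}B_{\mu(y)}=2d$ for all $y$ near $x$.

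Along any curve $y(t)$ through $x$, each $Y\in\mathfrak k$ extends to a smooth family $Y(t)\in\mathfrak g_{y(t)}$, since the orbit dimension is constant. Differentiating shows that $\mathfrak k$ acts trivially on $T_xM/\mathfrak g.x\cong N$. It then acts trivially on $IN\cong\mathfrak g.x/T$ as well, which gives (C2).

**Second step: (C3).** The map $X\mapsto(\mu^X(x),X_M(x),\nabla X_M(x))$ is injective, since a Killing field is determined by its $1$-jet and $\mu$ is faithful. It is $\mathfrak k$-equivariant, so $\mathfrak k$ is compactly embedded.

Write $\mathfrak g=\mathfrak c\oplus[\mathfrak k,\mathfrak g]$, with $\mathfrak c$ the centralizer of $\mathfrak k$, and identify $[\mathfrak k,\mathfrak g]^\circ$ with $\mathfrak c^*$. For $\nu\in\mathfrak c^*$ the two summands are $B_\nu$-orthogonal, and $\mathfrak k\subseteq\mathfrak g_\nu$. As $\mathfrak k$ acts trivially on $\mathfrak g_\lambda/\mathfrak k$, we have $\mathfrak g_\lambda\cap[\mathfrak k,\mathfrak g]\subseteq\mathfrak k$. So the rank of $B_\nu$ on $[\mathfrak k,\mathfrak g]$ is maximal for $\nu=\lambda$, and for all $\nu$ near $\lambda$. It remains to prove
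$$\operatorname{rk}(B_\nu|_{\mathfrak c})\le\operatorname{rk}(B_\lambda|_{\mathfrak c})\qquad\text{for }\nu\in\mathfrak c^*.\tag{5.1}$$

The common zeros of the Killing fields from $\mathfrak k$ form a submanifold through $x$ with tangent space $(T_xM)^{\mathfrak k}$. Since $d\mu_x$ has image $\mathfrak k^\circ$, the map $\pm\mu$ sends this submanifold, near $x$, onto a neighborhood of $\lambda$ in $\lambda+(\mathfrak k^\circ\cap\mathfrak c^*)$. So (5.1) holds on this neighborhood. By homogeneity and Zariski density it holds on $\mathbb R\lambda+(\mathfrak k^\circ\cap\mathfrak c^*)$.

Let $Y\in\mathfrak k\cap[\mathfrak c,\mathfrak c]$. Invariance of the Killing form gives $\operatorname{tr}\big((\operatorname{ad}Y)^2\big)=0$, so $Y$ is central. Its vector field vanishes on $G.x$, hence on $M$, and $\mu^Y$ is constant. By faithfulness, $\lambda$ is injective on $\mathfrak k\cap[\mathfrak c,\mathfrak c]$.

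Every $\nu\in\mathfrak c^*$ therefore agrees on $[\mathfrak c,\mathfrak c]$ with an element of $\mathbb R\lambda+(\mathfrak k^\circ\cap\mathfrak c^*)$. This proves (5.1), and $\mathfrak l$ is coisotropic.

**Third step: the cyclic subspace.** Put $F=\operatorname{ev}_x^*(\mathbb V_x)$, which is a quotient of the $\mathfrak k$-module $\mathbb V_x$. It is cyclic, because a holomorphic section vanishing on $G.x$ is zero.

A smooth action by holomorphic maps is real analytic, and $y\mapsto\operatorname{ev}_y$ is holomorphic. Hence $g\mapsto\pi(g)\operatorname{ev}_x^*$ is analytic. So $\pi$ is continuous, $\mathcal H$ is separable, and $F\subseteq\mathcal H^\omega$.

For $Z\in\mathfrak l$, the vector field of $\bar Z$ has type $(0,1)$ at $x$. Thus $(\bar Zs)(x)$ depends only on $s(x)$ when $s$ is holomorphic. Taking adjoints gives $d\pi(Z)F\subseteq F$. Now apply Theorem 4.1. ∎

### 5.2. Necessity of the condition on the base

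**Theorem 5.2.** *Let a connected Lie group $G$ act with discrete kernel on a Hermitian holomorphic line bundle $\mathbb L\to M$ whose curvature $\omega$ is a Kähler form. Assume that $M$ is connected and admits some complete Kähler metric, and that the image of $G$ in the isometry group of $\omega$ is closed. Consider the following statements.*

(a) *The principal orbits are coisotropic.*

(b) *For every equivariant Hermitian holomorphic vector bundle $\mathbb V$ satisfying (F) at the principal points, all unitary representations realized in $\Gamma(\mathbb V)$ have multiplicity at most $k$.*

(c) *For infinitely many $N$, the space $\mathcal A_N$ of square integrable holomorphic sections of $\mathbb L^N\otimes K_M$ is multiplicity-free.*

*Then (b) ⇒ (c) ⇒ (a). If $G$ satisfies (A), all three are equivalent.*

*Proof.* The implication (b) ⇒ (c) is trivial, and (a) ⇒ (b) under (A) is Theorem 5.1. We prove (c) ⇒ (a) by the usual semiclassical rescaling.

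Suppose that the orbit of a principal point $x$ is not coisotropic. The image of $G$ acts properly, so the differentials of invariant smooth functions span the conormal space at $x$. Hence there are invariant real functions $f_1,f_2$ with $\{f_1,f_2\}(x)\ne0$.

Choose coordinates $z\in\mathbb C^n$ centered at $x$ and a holomorphic frame $e$ of $\mathbb L$ with $|e|^2=e^{-|z|^2+O(|z|^3)}$. Let $\mathcal E=L^2(\mathbb C^n,e^{-|w|^2}dw)$, and let $P$ be the projection onto its Fock subspace $\mathcal F$. For a test function $u$ and large $N$, put
$$I_Nu=N^{n/2}u(\sqrt Nz)\,e^N\otimes dz_1\wedge\dots\wedge dz_n .$$
With $dw$ suitably normalized, $\|I_Nu\|\to\|u\|$. For $L^2$-sections $s_N$ and $u\in\mathcal E$, write $s_N\rightsquigarrow u$ if $\limsup_N\|s_N-I_Nu'\|\to0$ as the test function $u'$ tends to $u$. Such limits are unique and linear, and every $u$ occurs as one.

Let $P_N$ be the projection onto $\mathcal A_N$. We claim that $s_N\rightsquigarrow u$ implies $P_Ns_N\rightsquigarrow Pu$. It suffices to treat $u\in\mathcal F$ and $u\perp\mathcal F$.

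Demailly's $L^2$-estimate for $(n,1)$-forms [De, Thm. VIII.6.1] gives $\|s-P_Ns\|^2\le N^{-1}\|\bar\partial s\|^2$ for test sections $s$. Therefore
$$\limsup_N\|(1-P_N)I_Nu'\|\le C\|\bar\partial u'\|.$$
Every $u\in\mathcal F$ is a limit of cutoffs $u'$ with $\|\bar\partial u'\|\to0$, which proves the claim in the first case. Let now $u\perp\mathcal F$. Every subsequence of the rescaled holomorphic sections $P_Ns_N$ has a further subsequence converging locally uniformly to some $\phi\in\mathcal F$. Along it, $\|P_Ns_N\|^2=\langle P_Ns_N,s_N\rangle\to\langle\phi,u\rangle=0$. The claim follows.

The contractions $T_{j,N}=P_N\,e^{i\sqrt N(f_j-f_j(x))}$ on $\mathcal A_N$ commute with $G$. Write $df_j(x)(w)=\bar\alpha_j\cdot w+\alpha_j\cdot\bar w$. By the claim, $s_N\rightsquigarrow\phi\in\mathcal F$ implies $T_{j,N}s_N\rightsquigarrow T_j\phi$, where
$$(T_j\phi)(w)=P(e^{i\,df_j(x)}\phi)(w)=e^{i\bar\alpha_j\cdot(w+i\alpha_j)}\phi(w+i\alpha_j).$$
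These operators are injective and satisfy $T_1T_2=e^{2i\operatorname{Im}(\bar\alpha_1\cdot\alpha_2)}T_2T_1$. The exponent is a nonzero multiple of $\{f_1,f_2\}(x)$. After rescaling $f_1$, the operators $T_1,T_2$ do not commute. Then $T_{1,N},T_{2,N}$ do not commute for any large $N$, so (c) fails. ∎

### 5.3. Hilbert bundles over Banach manifolds

**Theorem 5.3.** *Let a group $G$ act on a holomorphic Hilbert bundle $\mathbb V$ over a complex Banach manifold $M$. Let $(M_j,\mathbb W_j)$ be an increasing directed family of finite dimensional complex submanifolds $M_j$ and finite rank holomorphic subbundles $\mathbb W_j\subseteq\mathbb V^*|_{M_j}$. Assume:*

- *no nonzero holomorphic section of $\mathbb V$ is annihilated by all $\mathbb W_j$;*
- *each $\mathbb W_j$ is preserved by a Lie group $G_j$ acting through a homomorphism to $G$, and $(G_j,M_j,\mathbb W_j^*)$ satisfies the hypotheses of Theorem 5.1 with the same $k$.*

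*Then every unitary representation $(\pi,\mathcal H)$ of $G$ realized in $\Gamma(\mathbb V)$ satisfies $\operatorname{mult}(\pi)\le k$.*

*Proof.* Let $\mathcal H_j$ be the orthogonal complement of the kernel of the restriction map $\mathcal H\to\Gamma(\mathbb W_j^*)$. It is a representation of $G_j$ realized in $\Gamma(\mathbb W_j^*)$. By Theorem 5.1, its commutant satisfies the standard identity of degree $2k$.

The projections $P_j$ onto $\mathcal H_j$ increase strongly to $1$. For $A\in\pi(G)'$, the operator $P_jAP_j$ commutes with $G_j$ and converges strongly to $A$. Multiplication is strongly continuous on bounded sets, so $\pi(G)'$ satisfies the same identity. ∎

## 6. Examples of coisotropic actions and multiplicity bounds

### 6.1. Visible actions

**Corollary 6.1.** *Let $G$, $M$ and $\mathbb V$ be as in Theorem 5.1, and let the image of $G$ in the isometry group be closed. Suppose that an antiholomorphic isometry $\sigma$ of $M$ preserves the orbits through a dense subset of a nonempty open set on which (F) holds. Then the conclusion of Theorem 5.1 holds, whether or not $\sigma$ lifts to $\mathbb V$.*

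*Proof.* On this open set, $\sigma$ fixes every invariant smooth function and reverses Poisson brackets. The bracket of two invariant functions is invariant, so it vanishes there. Hence the principal orbits in this set are coisotropic. ∎

**Example 6.2.** Let $G'$ be a connected simple group of Hermitian type with finite center and maximal compact subgroup $K'$. Let $G$ be the identity component of any symmetric subgroup. By [Ko2, Thm. 1.5] and its proof, Corollary 6.1 applies to the action of $G$ on $G'/K'$. So every unitary highest weight representation $\Pi$ of $G'$ with lowest $K'$-type $\tau$ satisfies
$$\operatorname{mult}(\Pi|_G)\le\operatorname{mult}(\tau|_{\mathfrak k}),$$
where $\mathfrak k$ is the stabilizer in $\mathfrak g$ of a principal point, conjugated into $\operatorname{Lie}K'$. For holomorphic discrete series and pairs of holomorphic type, more precise information is given in [Ki1].

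### 6.2. Actions without an antiholomorphic symmetry

**Example 6.3.** Real hypersurfaces are coisotropic. So (B) holds for every action with an orbit of real codimension at most one.

**Example 6.4.** Consider the Siegel domain
$$\{(z,u)\in M_2(\mathbb C)\times\mathbb C^2:\ (z-z^*)/2i-uu^*>0\},$$
with its Bergman metric and the free action of its generalized Heisenberg group. The moment map of the center is an invariant submersion with Poisson commuting components, and its level sets have the dimension of the orbits. So the orbits are coisotropic.

By the argument of [Ar1, §2], an orbit-preserving antiholomorphic map would give an antilinear map $c$ of $\mathbb C^2$ with $(cu)(cu)^*=uu^*$ for all $u$. No such map exists. Thus [MN, Thm. 3.2] does not apply, while Theorem 5.1 gives $\operatorname{mult}(\pi)\le\operatorname{rank}\mathbb V$ for every equivariant Hermitian bundle. The line bundle case is due to Arashi [Ar1].

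### 6.3. Hilbert–Schmidt operators

**Example 6.5.** Let $\mathrm U_2(\ell^2)\times\mathrm U_2(\ell^2)$ act by left and right multiplication on the space $B_2(\ell^2)$ of Hilbert–Schmidt operators, as in [MN, §6.2]. Consider the trivial bundle with fiber $(\ell^2)^{\otimes n}$, on which the first factor acts.

Exhaust the base by the spaces $M_j(\mathbb C)$ and the dual fiber by the duals of $(\mathbb C^j)^{\otimes n}$, with $G_j=\mathrm U(j)\times\mathrm U(j)$. Adding the trace character of the first factor makes the moment map faithful. Complex conjugation preserves the orbits, so (B) holds. The generic stabilizer is a torus whose weights on $(\mathbb C^j)^{\otimes n}$ have multiplicity at most $n!$.

By Theorem 5.3, every unitary representation realized in the sections has multiplicity at most $n!$. By Pieri's rule this value is attained in the tensor product of the Fock space of $B_2(\ell^2)$ with $(\ell^2)^{\otimes n}$.

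### 6.4. Some hypothesis on the center is needed

**Example 6.6.** Let $G$ be the three dimensional Heisenberg group with center $Z$, and let $\tau$ be a Schrödinger representation. The group acts by real translations on $M=G_{\mathbb C}/Z_{\mathbb C}=\mathbb C^2$. The orbits are Lagrangian for the flat metric, and they are preserved by $z\mapsto-\bar z$.

The central character of $\tau$ defines an equivariant line bundle on $M$. It has an invariant metric, since $G/Z$ acts freely and properly. The Hermite functions $h_j$ are entire vectors, so the functions $g\mapsto\langle w,\tau(\bar g)h_j\rangle$ on $G_{\mathbb C}$ are holomorphic sections. By the orthogonality relations, they realize $\tau^{\oplus n}$ in the sections for every $n$.

So the lift cannot simply be omitted from [MN, Thm. 3.2]. Nor can faithfulness be omitted from Theorem 5.1: here the equivariant moment maps of the flat metric vanish on the center.
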